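\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\lp}{\mathfrak{l}}

\begin{document}
\title[A direct proof of Kuroda's theorem for $n$-tuples]{A direct proof of Kuroda's theorem for $n$-tuples in semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a $\sigma$-finite semifinite von Neumann algebra. Ber, Sukochev, Zanin and Zhao showed that, if a symmetric function space $E$ satisfies $E\cap L_\infty\not\subset L_{n,1}$, then any $n$ commuting self-adjoint operators affiliated with $\M$ can be diagonalised simultaneously by perturbations which are arbitrarily small in $(E\cap L_\infty)(\M)$. We give a short proof which relies only on the spectral theorem and on elementary properties of projections and singular values. It needs no quasicentral modulus, no duality and no form of Voiculescu's non-commutative Weyl--von Neumann theorem. It also gives more: the singular value functions of the perturbations can be kept below any prescribed bounded non-increasing positive function outside $L_{n,1}$.
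\end{abstract}

\maketitle

\section{Introduction}\label{intro sec}

Throughout, $n\in\mathbb{N}$ is fixed and $\M$ is a $\sigma$-finite von Neumann algebra on a Hilbert space $H$, equipped with a faithful normal semifinite trace $\tau$. We write $\mathrm{Aff}(\M)$ for the set of operators affiliated with $\M$. Self-adjoint operators are said to commute when their spectral measures do. We call an $n$-tuple $\delta=(\delta(j))_{j=1}^n$ \emph{diagonal} if
$$\delta(j)=\sum_{k\ge1}\lambda_k(j)p_k,\qquad 1\le j\le n,$$
in the sense of the spectral theorem, where $\lambda_k\in\mathbb{R}^n$ and $p_k\in\M$ are pairwise orthogonal (possibly zero) projections with sum $\one$. Such a tuple is self-adjoint, commuting and affiliated with $\M$.

On a separable Hilbert space $H_0$, Kuroda \cite{Kuroda} showed that a self-adjoint operator becomes diagonal after a small perturbation from any normed ideal other than the trace class. For commuting $n$-tuples with $n\ge2$, Voiculescu \cite{V1979} obtained diagonalisation modulo the Schatten $n$-class. Bercovici and Voiculescu \cite{BV} then allowed every normed ideal not contained in the Lorentz $(n,1)$ ideal.

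In the semifinite setting, Li, Shen and Shi \cite{LSS} extended Kuroda's theorem to properly infinite algebras and Voiculescu's theorem to factors. The general result is due to Ber, Sukochev, Zanin and Zhao \cite[Theorem 1.2]{BSZZ}. It reads as follows; the notation is recalled in Section \ref{prelim sec}.

\begin{theorem}\label{main thm}
Suppose that a symmetric function space $E$ on $(0,\infty)$ satisfies $E\cap L_\infty\not\subset L_{n,1}$. Given a commuting self-adjoint $n$-tuple $\alpha\in(\mathrm{Aff}(\M))^n$ and $\e>0$, one can find a diagonal $n$-tuple $\delta\in(\mathrm{Aff}(\M))^n$ with
$$\alpha(j)-\delta(j)\in E^0(\M)\cap\M,\qquad \|\alpha(j)-\delta(j)\|_{(E\cap L_\infty)(\M)}<\e,\qquad 1\le j\le n.$$
\end{theorem}

The proof in \cite{BSZZ} treats Lorentz spaces first, by means of generating projections. It then reaches general $E$ through K\"othe duality and a separation argument modelled on \cite{V1990}. Both stages depend on the main theorem of the companion paper \cite{BSZZdiag}, which characterises diagonality by the vanishing of the quasicentral modulus. That theorem in turn rests on a semifinite analogue of Voiculescu's theorem on approximately equivalent representations \cite[Theorem 1.4]{BSZZdiag}.

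Our proof uses none of these tools. We construct $\delta$ directly, and the construction gives a pointwise estimate of singular values in which $E$ plays no part.

\begin{definition}\label{admissible def}
A function $f:[0,\infty)\to(0,\infty)$ is \emph{admissible} if it is non-increasing and $\int_0^\infty f(t)\,d(t^{1/n})=\infty$.
\end{definition}

\begin{theorem}\label{pointwise thm}
Given a commuting self-adjoint $n$-tuple $\alpha\in(\mathrm{Aff}(\M))^n$ and an admissible function $f$, one can find a diagonal $n$-tuple $\delta\in(\mathrm{Aff}(\M))^n$ with
$$\alpha(j)-\delta(j)\in\M,\qquad \mu(\alpha(j)-\delta(j))\le f,\qquad 1\le j\le n.$$
\end{theorem}

Theorem \ref{main thm} follows from this in a few lines. The idea is to perturb $\alpha$ by unitary conjugation, so that commutativity is never lost and never has to be restored. A projection which commutes with the spectral projections of $\alpha$ on the dyadic cubes of one size can be reflected into a projection which commutes with those of any smaller size (Lemma \ref{reflection lem}). On a given $\tau$-finite projection, such a reflection can be replaced by a product of rotations, one for each dyadic scale. Admissibility is what allows the angles to add up to $\pi$ while the commutator with $\alpha$ stays below $f$ (Lemma \ref{rotation lem}). Iterating gives a perturbation of $\alpha$ with a large $\tau$-finite reducing projection, and an exhaustion finishes the proof.

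Several ingredients have predecessors. The dyadic projections in Lemma \ref{support lem} are those of \cite[Lemma 4.2]{BSZZ}, which extends a construction in \cite{PSW}. Spreading a commutator over many scales is familiar from Voiculescu's quasicentral approximate units \cite{V1979}. Replacing one large rotation by many small ones is the principle of Berg's gradual exchange technique \cite{Berg}. The closest work in spirit is Davidson's constructive proof \cite{Davidson} that normal operators on $H_0$ are diagonal modulo the Hilbert--Schmidt class. The symmetry exchanging two projections in Lemma \ref{reflection lem} is classical (see \cite{Davis}), and the final exhaustion is von Neumann's \cite{vN}. Everything we use from these sources is proved below.

Section \ref{dyadic sec} constructs the reflections and Section \ref{reducing sec} the reducing projections. Both theorems are proved in Section \ref{proof sec}, and Section \ref{remarks sec} contains some remarks.

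\section{Preliminaries}\label{prelim sec}

\subsection{Singular value functions}
For $x\in\M$, let $\lp(x)$ be the projection onto $\overline{xH}$ and put $\rk(x)=\tau(\lp(x))$. Then $\rk(x+y)\le\rk(x)+\rk(y)$ and $\rk(axb)\le\rk(x)$ for $a,b,x,y\in\M$. A \emph{symmetry} is a self-adjoint unitary. We denote the (joint) spectral measure of an operator or a commuting tuple $\alpha$ by $e^\alpha$.

The singular value function of $x\in\M$ is the non-increasing function
$$\mu(t;x)=\inf\{s\ge0:\ \tau(e^{|x|}(s,\infty))\le t\},\qquad t\ge0.$$
It is unchanged when $x$ is multiplied by unitaries of $\M$ on either side. If $x$ lies in a corner $r\M r$, it is the same whether computed there or in $\M$. We need the following standard facts \cite[Lemmas 2.5 and 2.6]{FK}:
\begin{gather}
\mu(0;x)=\|x\|_\infty,\qquad \mu(t;x)=0\quad\text{for } t\ge\rk(x),\label{mu basic}\\
\mu(s+t;x+y)\le\mu(s;x)+\mu(t;y),\qquad s,t\ge0.\label{mu sum}
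\end{gather}
Operations and inequalities involving tuples are understood coordinatewise. For instance, $\mu([w,\alpha])\le f$ means that $\mu(w\alpha(j)-\alpha(j)w)\le f$ for each $j$. A densely defined bounded operator is identified with its closure.

If $f$ is admissible, then so is each of the functions
$$f_k(t)=2^{-k}f(2^kt),\qquad k\ge1.$$
We keep this notation throughout. The next lemma shows that $f_k$ can play the role of $2^{-k}\e$.

\begin{lemma}\label{sum lem}
Let $f$ be admissible, and let $x_k\in\M$ satisfy $\mu(x_k)\le f_k$ for $k\ge1$. Then $x=\sum_{k\ge1}x_k$ converges in the uniform norm and $\mu(x)\le f$.
\end{lemma}
\begin{proof}
By \eqref{mu basic}, $\|x_k\|_\infty\le2^{-k}f(0)$, so the series converges. By \eqref{mu sum},
$$\mu(t;x)\le\sum_{k=1}^{K}\mu(2^{-k}t;x_k)+\Big\|\sum_{k>K}x_k\Big\|_\infty\le f(t)+2^{-K}f(0).$$
Let $K\to\infty$.
\end{proof}

\subsection{Symmetric spaces}
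For a measurable function $g$ on $(0,\infty)$, let $\mu(g)$ be the non-increasing rearrangement of $|g|$. A \emph{symmetric function space} is a Banach space $E$ of such functions in which $g\in E$ and $\mu(h)\le\mu(g)$ imply $h\in E$ and $\|h\|_E\le\|g\|_E$. The closure of $L_1\cap L_\infty$ in $E$ is denoted by $E^0$, and $E\cap L_\infty$ carries the maximum of the two norms. The Lorentz space $L_{n,1}$ consists of those $g$ for which $\int_0^\infty\mu(t;g)\,d(t^{1/n})<\infty$.

An operator $x\in\M$ belongs to $E(\M)$ when $\mu(x)\in E$, and then $\|x\|_{E(\M)}=\|\mu(x)\|_E$. Nothing beyond these definitions is needed.

\section{Dyadic subalgebras}\label{dyadic sec}

Call a commuting self-adjoint $n$-tuple $\alpha\in\M^n$ \emph{normalised} if $0\le\alpha\le\one$. This property is preserved by unitary conjugation and by uniform limits. In this section and the next, $\alpha$ is a fixed normalised tuple.

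For $m\ge0$, divide $[0,1]$ into the $2^m$ intervals $[k2^{-m},(k+1)2^{-m})$, adding the point $1$ to the last one. Their products form a partition $\At_m$ of $[0,1]^n$ into $2^{mn}$ cubes. Put
$$\M_m=\{x\in\M:\ xe^\alpha(A)=e^\alpha(A)x\ \text{ for all }A\in\At_m\}.$$
These are von Neumann algebras, and $\M=\M_0\supset\M_1\supset\cdots$. If $c_A$ denotes the centre of $A$, then
\begin{equation}\label{step approx}
\alpha^{(m)}=\sum_{A\in\At_m}c_Ae^\alpha(A)\qquad\text{satisfies}\qquad\|\alpha-\alpha^{(m)}\|_\infty\le2^{-m-1}.
\end{equation}
Elements of $\M_m$ commute with $\alpha^{(m)}$, and therefore
\begin{equation}\label{commutator est}
\|[x,\alpha]\|_\infty\le2^{-m}\|x\|_\infty,\qquad x\in\M_m.
\end{equation}

We first estimate the left support of an operator relative to $\M_m$.

\begin{lemma}\label{support lem}
Let $x\in\M$. Among the projections $p\in\M_m$ with $px=x$ there is a smallest one, $\lp_m(x)$, and $\tau(\lp_m(x))\le2^{mn}\rk(x)$.
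\end{lemma}
\begin{proof}
Put $\lp_m(x)=\sum_{A\in\At_m}\lp(e^\alpha(A)x)$. The summand indexed by $A$ lies under $e^\alpha(A)$ and has trace at most $\rk(x)$. So $\lp_m(x)$ is a projection in $\M_m$ obeying the trace bound. A projection $p\in\M_m$ satisfies $px=x$ if and only if $pe^\alpha(A)x=e^\alpha(A)x$ for all $A\in\At_m$, that is, if and only if $p\ge\lp_m(x)$.
\end{proof}

The next lemma moves a projection arbitrarily far down the chain $(\M_m)$ without changing its trace. Its proof is a reduction to echelon form.

\begin{lemma}\label{reflection lem}
Let $N\le L$ and let $p\in\M_N$ be a projection. There is a symmetry $u\in\M_N$ such that $upu\in\M_L$.
\end{lemma}
\begin{proof}
List the projections $e^\alpha(A)$, $A\in\At_L$, as $e_1,\ldots,e_d$, and put
$$r_l=p\wedge(e_1+\cdots+e_l),\qquad p'=\sum_{l=1}^d\lp(e_lr_l).$$
Since $\lp(e_lr_l)\le e_l$, the operator $p'$ is a projection in $\M_L\subset\M_N$.

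{\bf Step 1:} We show that $p'$ is injective on $pH$ and that $p$ is injective on $p'H$.

Let $0\ne\xi\in pH$, and let $l$ be the largest index with $e_l\xi\ne0$. Then $r_l\xi=\xi$, so $e_l\xi\in p'H$. As $\langle\xi,e_l\xi\rangle\ne0$, we get $p'\xi\ne0$.

Let $0\ne\eta\in p'H$, and let $l$ be the smallest index with $e_l\eta\ne0$. The non-zero vector $e_l\eta$ lies in the closure of the range of $e_lr_l$, so it is not annihilated by $(e_lr_l)^*=r_le_l$. Thus
$$r_l\eta=r_l(e_1+\cdots+e_l)\eta=r_le_l\eta\ne0.$$
As $r_l\le p$, we get $p\eta\ne0$.

{\bf Step 2:} The self-adjoint operator $z=p+p'-\one\in\M_N$ satisfies
$$zp=p'p=p'z,\qquad zp'=pp'=pz.$$
If $z\xi=0$, then $p'p\xi=pp'\xi=0$. Step 1 gives $p\xi=p'\xi=0$, whence $\xi=0$. So $z$ is injective and $u=\operatorname{sgn}(z)$ is a symmetry in $\M_N$. The same identities show that $p$ commutes with $z^2$, hence with $|z|$. Therefore
$$up|z|=zp=p'z=p'u|z|.$$
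Since $|z|$ has dense range, $upu=p'$.
\end{proof}

\section{Finite reducing projections}\label{reducing sec}

The aim of this section is the following proposition, which is the inductive step in the proof of Theorem \ref{pointwise thm}.

\begin{proposition}\label{reducing prop}
Let $f$ be admissible and let $q\in\M$ be a $\tau$-finite projection. There are a normalised tuple $\beta$ and a $\tau$-finite projection $p\ge q$ commuting with $\beta$, such that $\beta p$ is diagonal in $p\M p$ and $\mu(\alpha-\beta)\le f$.
\end{proposition}

We need one more lemma. It is the only place where the divergence of the integral in Definition \ref{admissible def} is used.

\begin{lemma}\label{rotation lem}
For every admissible $f$ and every $T>0$ there is an integer $N=N(f,T)\ge0$ with the following property. If $q\in\M$ is a projection with $\tau(q)\le T$ and $u\in\M_N$ is a symmetry, then there is a unitary $w\in\M$ such that
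$$wq=uq,\qquad \mu([w,\alpha])\le f.$$
\end{lemma}
\begin{proof}
{\bf Step 1:} We choose $N$ and the angles of rotation. Put $t_m=2^{mn+2}T$ for $m\ge0$. Since $t_{m+1}^{1/n}-t_m^{1/n}=2^mt_0^{1/n}$, we have
$$\infty=\int_0^\infty f(t)\,d(t^{1/n})\le t_0^{1/n}\Big(f(0)+\sum_{m\ge0}2^mf(t_m)\Big).$$
Choose $N$ with $\sum_{m=0}^N2^mf(t_m)\ge2\pi$. Put $a_m=f(t_m)$ for $0\le m\le N$ and $a_{N+1}=0$. Then
$$S:=\sum_{m=0}^N2^m(a_m-a_{m+1})=a_0+\sum_{m=1}^N2^{m-1}a_m\ge\pi.$$
Hence the numbers $\theta_m=\pi S^{-1}2^m(a_m-a_{m+1})\ge0$ satisfy
\begin{equation}\label{angles}
\sum_{m=0}^N\theta_m=\pi,\qquad \sum_{k=m}^N2^{-k}\theta_k=\frac{\pi a_m}{S}\le f(t_m)\quad(0\le m\le N).
\end{equation}

{\bf Step 2:} We construct $w$. Write $u=\one-2h$, where $h\in\M_N$ is a projection. For $0\le m\le N$ put $h_m=\lp_m(hq)\in\M_m$. Since $h\in\M_m$, Lemma \ref{support lem} gives
$$h_m\le h,\qquad h_mhq=hq,\qquad \tau(h_m)\le2^{mn}T.$$
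Define the unitaries
$$w_m=\one+(\exp(i\theta_m)-1)h_m,\qquad w=w_0w_1\cdots w_N.$$
Then $w_m(\one-h)q=(\one-h)q$ and $w_mhq=\exp(i\theta_m)hq$. The angles add up to $\pi$, so $wq=(\one-h)q-hq=uq$.

{\bf Step 3:} We estimate the commutator. Fix $j$. By the Leibniz rule,
$$[w,\alpha(j)]=\sum_{m=0}^Nx_m,\qquad x_m=(\exp(i\theta_m)-1)\,w_0\cdots w_{m-1}[h_m,\alpha(j)]w_{m+1}\cdots w_N.$$
By \eqref{commutator est}, $\|x_m\|_\infty\le2^{-m}\theta_m$. Also $\rk(x_m)\le2\tau(h_m)\le2^{mn+1}T$, so that
$$\rk(x_0+\cdots+x_m)\le t_m.$$
In particular, $\mu(t;[w,\alpha(j)])=0$ for $t\ge t_N$. Put $t_{-1}=0$, and let $t_{m-1}\le t<t_m$ with $0\le m\le N$. Then $\mu(t;x_0+\cdots+x_{m-1})=0$, and \eqref{mu basic}, \eqref{mu sum} and \eqref{angles} yield
\[\mu(t;[w,\alpha(j)])\le\|x_m+\cdots+x_N\|_\infty\le f(t_m)\le f(t).\qedhere\]
\end{proof}

Since the algebras $\M_m$ decrease, every integer larger than $N(f,T)$ has the same property.

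\begin{proof}[Proof of Proposition \ref{reducing prop}]
If $q=0$, take $p=0$ and $\beta=\alpha$. Assume $q\ne0$.

{\bf Step 1:} We choose a sequence of unitaries. Put
$$N_1=N(f_2,\tau(q)),\qquad p_1=\lp_{N_1}(q)\ge q,\qquad T=\tau(p_1)<\infty.$$
With $T$ now fixed, choose integers $N_1<N_2<\cdots$ such that $N_k\ge N(f_{k+1},T)$ for $k\ge2$. Applying Lemma \ref{reflection lem} repeatedly, we find symmetries $u_k\in\M_{N_k}$ such that
$$p_{k+1}:=u_kp_ku_k\in\M_{N_{k+1}},\qquad k\ge1.$$
All the projections $p_k$ have trace $T$. Apply Lemma \ref{rotation lem} to $q$ and $u_1$, and then to $p_k$ and $u_k$ for each $k\ge2$. This gives unitaries $w_k\in\M$ with
$$w_1q=u_1q,\qquad w_kp_k=u_kp_k\quad(k\ge2),\qquad \mu([w_k,\alpha])\le f_{k+1}\quad(k\ge1).$$
Put $p=w_1^*p_2w_1$, so that $\tau(p)=T$. Since $w_1qw_1^*=u_1qu_1\le p_2$, we have $q\le p$.

{\bf Step 2:} We pass to the limit. Put $v_0=\one$, $v_k=w_k\cdots w_1$ and $\gamma_k=v_k^*\alpha v_k$. Then
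\begin{equation}\label{increments}
\gamma_{k-1}-\gamma_k=v_k^*[w_k,\alpha]v_{k-1},\qquad\text{so}\qquad\mu(\gamma_{k-1}-\gamma_k)\le f_{k+1}\quad(k\ge1).
\end{equation}
Hence $\gamma_k$ converges uniformly to a normalised tuple $\gamma$. For $k\ge2$ we have $w_kp_kw_k^*=p_{k+1}$, so by induction $v_kpv_k^*=p_{k+1}$ for all $k\ge1$. By \eqref{commutator est},
$$\|[p,\gamma_k]\|_\infty=\|[p_{k+1},\alpha]\|_\infty\le2^{-N_{k+1}}\to0.$$
Thus $p$ commutes with $\gamma$.

{\bf Step 3:} We make $\gamma p$ diagonal. Choose $m$ with $2^{-m}\le f_1(T)$, and form $\gamma^{(m)}$ from $\gamma$ as in \eqref{step approx}. The tuple
$$\beta=\gamma^{(m)}p+\gamma(\one-p)$$
is normalised and commutes with $p$, and $\beta p$ is diagonal in $p\M p$. Each coordinate of $\gamma-\beta=(\gamma-\gamma^{(m)})p$ has uniform norm at most $f_1(T)$ and rank at most $T$. So $\mu(\gamma-\beta)\le f_1$ by \eqref{mu basic}. Finally,
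$$\alpha-\beta=(\gamma-\beta)+\sum_{k\ge1}(\gamma_{k-1}-\gamma_k),$$
and $\mu(\alpha-\beta)\le f$ follows from \eqref{increments} and Lemma \ref{sum lem}.
\end{proof}

\section{Diagonalisation of $n$-tuples in semifinite von Neumann algebras}\label{proof sec}

We treat normalised tuples first.

\begin{proposition}\label{bounded prop}
If $\alpha$ is normalised and $f$ is admissible, then $\mu(\alpha-\delta)\le f$ for some diagonal tuple $\delta\in\M^n$.
\end{proposition}
\begin{proof}
As $\M$ is $\sigma$-finite and $\tau$ is semifinite, there are $\tau$-finite projections $q_k$ with $\bigvee_{k\ge1}q_k=\one$. Starting from $\beta_0=\alpha$ and $s_0=0$, we construct normalised tuples $\beta_k$ and $\tau$-finite projections $s_k$ commuting with $\beta_k$.

Suppose $\beta_{k-1}$ and $s_{k-1}$ are given, and put $r=\one-s_{k-1}$. Apply Proposition \ref{reducing prop} in $r\M r$ to the tuple $\beta_{k-1}r$, the function $f_k$ and the $\tau$-finite projection $(s_{k-1}\vee q_k)-s_{k-1}$. Call the resulting tuple and projection $\beta'$ and $p_k$ (both are $0$ if $r=0$). Set
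$$\beta_k=\beta_{k-1}s_{k-1}+\beta',\qquad s_k=s_{k-1}+p_k.$$
Then $\beta_k$ is normalised and commutes with $s_k$. Moreover $s_k\ge q_k$, the tuple $\beta_kp_k$ is diagonal in $p_k\M p_k$, and $\mu(\beta_{k-1}-\beta_k)\le f_k$.

By Lemma \ref{sum lem}, $\beta_k$ converges uniformly to a tuple $\delta$ with $\mu(\alpha-\delta)\le f$. The projections $p_k$ are pairwise orthogonal, and their sum is $\one$ because $s_k\ge q_k$. The steps after the $k$-th do not change $\beta_ks_k$, so $\delta p_k=\beta_kp_k$ for every $k$. Hence $\delta$ is diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise thm}]
Enumerate $\mathbb{Z}^n$ as $(z_k)_{k\ge1}$ and put $e_k=e^\alpha(z_k+[0,1)^n)$. The tuple $\alpha e_k-z_ke_k$ is normalised in $e_k\M e_k$. Apply Proposition \ref{bounded prop} to it with the function $f_k$, and add $z_ke_k$ back. This gives a diagonal tuple $\delta_k$ in $e_k\M e_k$ such that $x_k=\alpha e_k-\delta_k$ satisfies $\mu(x_k)\le f_k$. By Lemma \ref{sum lem}, $x=\sum_kx_k\in\M^n$ and $\mu(x)\le f$.

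With respect to the decomposition $H=\bigoplus_ke_kH$ we have $\alpha=\bigoplus_k\alpha e_k$ and $x=\bigoplus_kx_k$. Since $x$ is bounded, $\delta:=\alpha-x$ equals $\bigoplus_k\delta_k$, which is diagonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
Pick $g=\mu(g)\in E\cap L_\infty$ outside $L_{n,1}$, so that $g$ is admissible. Choose $C>\e^{-1}\|g\|_{E\cap L_\infty}$ and put
$$G(t)=\int_0^tg(s)\,d(s^{1/n}),\qquad f=\frac{g}{C+G}.$$
Since $G(t)\uparrow\infty$, the function $f$ is non-increasing and
$$\int_0^tf(s)\,d(s^{1/n})=\log\Big(1+\frac{G(t)}{C}\Big)\to\infty.$$
So $f$ is admissible. Let $\delta$ be given by Theorem \ref{pointwise thm}, fix $j$, and put $y=\mu(\alpha(j)-\delta(j))$. From $y\le f\le g/C$ we get $y\in E$ and $\|y\|_{E\cap L_\infty}<\e$. Moreover $y\chi_{(0,t)}\in L_1\cap L_\infty$ and
$$\|y-y\chi_{(0,t)}\|_E\le\frac{\|g\|_E}{C+G(t)}\to0\qquad(t\to\infty).$$
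Thus $y\in E^0$, that is, $\alpha(j)-\delta(j)\in E^0(\M)$.
\end{proof}

\section{Final remarks}\label{remarks sec}

Theorem \ref{pointwise thm} gives explicit rates. For example, the function
$$f(t)=\frac{\e}{(1+t)^{1/n}\log(3+t)}$$
is admissible, and it lies in $L_n$ when $n\ge2$. Taking $n=2$, we see that a normal operator affiliated with $\M$ is diagonal up to a perturbation which is small both in $L_2(\M)$ and in $\M$.

The proof of Theorem \ref{main thm} used neither the completeness of $E$ nor the triangle inequality. Hence the theorem remains true for quasi-normed symmetric spaces, if $E^0$ is taken to be the closure of the bounded functions supported on sets of finite measure.

The divergence condition in Theorem \ref{pointwise thm} cannot be weakened when $\M=B(H_0)$ and $H_0$ is infinite-dimensional. Indeed, a tuple with non-zero absolutely continuous part is not diagonal modulo the Lorentz $(n,1)$ ideal. This follows from the Kato--Rosenblum theorem for $n=1$, and is due to Voiculescu \cite{V1979,V1981} for $n\ge2$. Our method says nothing about such obstructions in a general $\M$, a question raised in \cite[Section 6]{BSZZ}.

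\end{document}
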